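\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath}
\begin{document}
\title{Minimum noise of a voltage-biased Josephson junction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The zero-frequency noise $S$ and the dc current $I$ of a junction between two identical BCS superconductors are shown to satisfy $S\geq qI/\sinh(qV/2T)$ at every voltage $V$ and temperature $T$. The normal region may be any elastic scatterer, with any length and number of modes, and time-reversal symmetry is not required. The charge $q$ is an explicit function of $V$ and the gap $\Delta$ alone, with $qV\simeq2\Delta+1.18(\Delta e^2V^2)^{1/3}$ at small voltages. The ballistic point contact reaches the bound in both terms of this expansion, so its giant noise is the smallest that any junction can have at the same current. At $T=0$ the same charge gives the upper bound $S\leq qI$. For $V\to0$ the possible values of $SV/I$ fill exactly the interval from $2\Delta/\sinh(\Delta/T)$ to $2\Delta\coth(\Delta/T)$.
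\end{abstract}

\maketitle

A ballistic point contact between two superconductors becomes noisier as the voltage across it is lowered. Averin and Imam \cite{AI} found that for $eV\ll\Delta$ and negligible energy relaxation, the variance of the charge passed by one mode grows at the rate
\begin{equation}
S=\frac{2e\Delta^2}{\pi\hbar V\cosh^2(\Delta/2T)}\,. \label{AI}
\end{equation}
(Our $S$ is $2\pi S_I(0)$ in their notation, and $k_B=1$.) They traced this noise to multiple Andreev reflections (MAR), which carry charge in quanta of $2\Delta/V$. The theory has since been extended to arbitrary transparency \cite{Cuevas,Naveh}, to diffusive and incoherent junctions \cite{Bez,Pilgram}, and to the full counting statistics \cite{CB,JSI}, and the large quanta have been observed \cite{exp}. These results allow one to compute the noise of a given junction. They do not tell how far it could be reduced by choosing a better one.

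For other conductors this question is answered by inequalities of the form
\begin{equation}
S\geq\frac{qI}{\sinh(qV/2T)}\,. \label{main}
\end{equation}
The limit $q\to0$ is the classical thermodynamic uncertainty relation \cite{TUR}. For coherent normal conductors, the relation of Brandner and Saito \cite{BS} gives Eq.~(\ref{main}) with $q=e$. With one superconducting electrode the charge is $q=2e$ \cite{Mayo,Vidal}. Junctions of two superconductors violate the classical relation strongly \cite{Ohn1}. Ohnmacht, Belzig, and Cuevas \cite{Ohn2} argued that they violate Eq.~(\ref{main}) for every fixed $q$, because the order of MAR is unbounded, and inferred that no relation of this type is available for them. The general bounds of Ref.~\cite{Tesser} allow for superconductivity, but require the statistics of the entropy produced in individual scattering events.

Here we prove that Eq.~(\ref{main}) holds for all coherent junctions between two identical superconductors, with a charge $q$ that depends on $V$ and $\Delta$ but not on the junction. Processes of arbitrarily high order are present at every voltage, so $q$ cannot be defined as the largest transferred charge. The proof rests instead on the fact that Andreev reflection outside the gap is lossy, and that no normal scatterer can undo this loss. We then show that the ballistic contact saturates the bound at small voltages, and find the full range of noise in this limit.

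Our model is the standard one of coherent MAR. Two equilibrium BCS electrodes with gap $\Delta$ are joined by a normal region with an arbitrary unitary scattering matrix. This matrix includes any interface barriers and may depend on energy, spin, and voltage. Inelastic scattering and interactions between quasiparticles are neglected.

We write $v=eV>0$ and represent MAR as propagation along a ladder of energies $\epsilon_n=\epsilon+nv$, $0\leq\epsilon<2v$ \cite{ladder}. Neighboring nodes of the ladder are linked by the scattering matrix of the normal region, alternately for electrons and for holes. A wave arriving at node $n$ is Andreev reflected, and so continues along the ladder in the same direction, with probability $A_n=A(\epsilon_n)$, where
\begin{equation}
A(\epsilon)=\begin{cases}1,&|\epsilon|\leq\Delta,\\
\exp[-2\,{\rm arccosh}(|\epsilon|/\Delta)],&|\epsilon|>\Delta.\end{cases}
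\end{equation}
Otherwise it escapes into the electrode. The nodes outside the gap thus act as reservoirs with Fermi occupations $f_n=f(\epsilon_n)$.

Let $U$ be the unitary scattering matrix between these reservoirs, and let $P_{mn}$ be the probability of the transition $n\to m$, summed over initial and final modes. We may make $U$ finite by placing fully reflecting links at large $|n|$. All sums below converge when this cutoff is removed, since $A\to0$ at large energies.

The transition $n\to m$ transfers the charge $(m-n)e$. As shown in Ref.~\cite{JSI}, the cumulants of the charge per unit time are generated by
\[
\int_0^{2v}\frac{d\epsilon}{4\pi\hbar}\,\ln\det\left[1-f+fU^\dagger e^{i\chi E/V}Ue^{-i\chi E/V}\right],
\]
where $E$ and $f$ are the diagonal matrices with elements $\epsilon_n$ and $f_n$. (Our prefactor is half of that in Ref.~\cite{JSI}, because we count spin among the modes.) The first two cumulants are
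\begin{equation}
IV=\int_0^{2v}\frac{d\epsilon}{4\pi\hbar}\,\sigma\,,\qquad
SV^2=\int_0^{2v}\frac{d\epsilon}{4\pi\hbar}\,\nu\,, \label{cum}
\end{equation}
with $\sigma=\sum P_{mn}\epsilon_m(f_n-f_m)$, $\nu={\rm Tr}[fW(1-f)W]$, and $W=U^\dagger EU-E$. Put $g=f(1-f)$. The identity $f_i(1-f_j)+f_j(1-f_i)=g_i+g_j+(f_i-f_j)^2$ splits $\nu$ into thermal and shot noise:
\begin{equation}
\nu_{\rm th}=\sum_{m,n}P_{mn}\,g(\epsilon_n)(\epsilon_m-\epsilon_n)^2,\qquad
\nu_{\rm sh}=\tfrac12\|[E,\rho]\|^2 . \label{split}
\end{equation}
Here $\rho=UfU^\dagger$ and $\|X\|^2={\rm Tr}\,X^\dagger X$.

The ladder structure restricts the probabilities $P_{mn}$. Consider a wave injected at node $n$. Let $J_\uparrow$ and $J_\downarrow$ be the fluxes arriving at a node $l>n$ from below and from above. The net upward flux is $J_-=J_\uparrow-A_lJ_\downarrow$ just below this node and $J_+=A_lJ_\uparrow-J_\downarrow$ just above it. Hence
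\[
J_+=A_lJ_--(1-A_l^2)J_\downarrow\leq A_lJ_-\,.
\]
The net flux at any point equals the total flux absorbed beyond it. This gives the first of the inequalities
\begin{equation}
\sum_{m>l}P_{mn}\leq A_l\sum_{m\geq l}P_{mn}\,,\qquad
\sum_{m>l}P_{nm}\leq A_l\sum_{m\geq l}P_{nm}\qquad(l>n). \label{att}
\end{equation}
The second is the first applied to the transpose of $U$, which describes a ladder with transposed elements and the same $A_l$. The mirror images of both inequalities hold for $l<n$.

A ballistic contact has no backscattering and turns Eqs.~(\ref{att}) into equalities. A quasiparticle that crosses the gap in such a contact escapes at the energy $x_j=x_0+jv$, where $0<x_0\leq v$ and $j\geq0$, with probability
\begin{equation}
p_j=[1-A(x_j)]\prod_{l<j}A(x_l)\,. \label{p}
\end{equation}
We define the charge $q$ through this distribution:
\begin{equation}
q=\frac{2w}{V}\,,\qquad w^2=\sup_{0<x_0\leq v}\frac{\sum_jp_jx_j^4}{\sum_jp_jx_j^2}\,. \label{q}
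\end{equation}
Choosing $x_0$ so that one of the $x_j$ equals $\Delta$ shows that $w\geq\Delta+v$.

To compare a general junction with the ballistic one we use an elementary property of the hazard-rate ordering of distributions \cite{Shaked}. Let nonnegative weights on $j=0,1,\dots$ have tail sums $Z_j$ satisfying $Z_{j+1}\leq\alpha_jZ_j$. Denote the normalized average by $\langle\dots\rangle$, and write $\langle\dots\rangle_\alpha$ for the case in which all these conditions are equalities. If a sequence $h_j$ increases, or first decreases and then increases, then
\begin{equation}
\langle h\rangle\leq\max\{h_0,\langle h\rangle_\alpha\}\,. \label{comp}
\end{equation}
Indeed, summation by parts gives
\[
\langle h\rangle-h_0=\sum_{j\geq1}z_j\,\alpha_0\cdots\alpha_{j-1}(h_j-h_{j-1}),
\]
where $z_j=Z_j/(Z_0\alpha_0\cdots\alpha_{j-1})$ is nonincreasing and lies in $[0,1]$. Replacing every $z_j$ by its value $z$ at the minimum of $h$ can only increase the sum, and turns it into $z(\langle h\rangle_\alpha-h_0)$.

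We can now derive Eq.~(\ref{main}). We measure energies in units of $T$, so that $g=-f'$. Unitarity implies $\sum P_{mn}(s_m-s_n)=0$, where $s_n$ is the entropy of a state with occupation $f_n$. Adding this sum to $\sigma$ gives the familiar relative-entropy form of the dissipation \cite{entropy}:
\begin{equation}
\sigma=\sum_{m,n}P_{mn}D(\epsilon_n,\epsilon_m)\,,\qquad
D(a,b)=\int_a^b dt\,(b-t)g(t)\geq0\,. \label{D}
\end{equation}
As in Ref.~\cite{BS}, the thermal noise will suffice for the lower bound. With $\kappa(x)=2x/\sinh x$, Eq.~(\ref{main}) follows from
\begin{equation}
\sum_{m,n}P_{mn}H(\epsilon_n,\epsilon_m)\geq0\,,\qquad
H(a,b)=g(a)(b-a)^2-\kappa(w)D(a,b)\,. \label{goal}
\end{equation}
Since $H(-a,-b)=H(a,b)$, it is enough to treat the terms with $\epsilon_m>0$. The function $\kappa(x)=2\prod_{k\geq1}(1+x^2/\pi^2k^2)^{-1}$ is decreasing and convex in $x^2$. There is therefore a constant $K>0$ such that, for all $x$,
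\begin{equation}
\kappa(x)-\kappa(w)\geq K(w^2-x^2)\,. \label{tan}
\end{equation}

Consider first the transitions that cross the gap. With $L(t)=\ln\cosh(t/2)$ we have $L''=g$, and so $D(a,b)=L(b)-L(a)-(b-a)L'(a)$. The derivative $dL/d(t^2)=\tanh(t/2)/4t\equiv\mu(t)$ decreases with $|t|$. Hence $L(b)-L(a)\leq\mu(a)(b^2-a^2)$, and
\begin{equation}
D(a,b)\leq\mu(a)(b-a)^2 .
\end{equation}
This is the Kearns--Saul inequality \cite{KS}. Combining it with $g=\mu\kappa$ and Eq.~(\ref{tan}), we find for a transition from $-x<0$ to $y>0$:
\[
H(-x,y)\geq-c(x)h(x)\,,\qquad h(x)=x^2(x^2-w^2)\,,\quad c(x)=K\mu(x)(1+y/x)^2 .
\]
The factor $c$ is positive and decreasing, so $c(x)h(x)\leq c(w)h(x)$.

Now fix the final node and average over $x$ with the weights $P_{mn}$. By Eqs.~(\ref{att}), we may apply Eq.~(\ref{comp}) with $\alpha_j=A(x_j)$. Both $h_0$ and $\langle h\rangle_\alpha$ are nonpositive by the definition (\ref{q}) of $w$. The crossing transitions therefore make a nonnegative contribution to Eq.~(\ref{goal}).

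Next we turn to the transitions that stay above the gap. Without time-reversal symmetry, upward and downward transitions between two nodes need not be equally likely, and the downward ones can have $H<0$. We group all of them by their lower node $l$, with energy $y=\epsilon_l>\Delta$, and show that each group is nonnegative.

For a downward transition from $x=y+u$ to $y$, put $r=\sqrt{xu}\leq x$ and $\lambda=r\tanh(r/2)$. Since $\mu$ decreases, $u\tanh(x/2)\leq\lambda$. Since $-g'(t)/g(t)=\tanh(t/2)$, it follows that $g(x-su)\leq g(x)e^{s\lambda}$ for $0\leq s\leq1$. Therefore
\begin{equation}
\frac{D(x,y)}{g(x)u^2}\leq\int_0^1ds\,(1-s)e^{s\lambda}
=\frac{e^\lambda-1-\lambda}{\lambda^2}\leq\frac{1}{\kappa(r)}\,. \label{down0}
\end{equation}
The last step is equivalent to $\Psi(r)\equiv e^{-\lambda}(\lambda^2r^{-1}\sinh r+2\lambda+2)\geq2$. To verify it, note that $\Psi(0)=2$ and
\[
\Psi'(r)=\frac{\lambda^2e^{-\lambda}}{r^2\sinh r}\left[\sinh^2r+r\sinh r-r^2(1+\cosh r)\right].
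\]
The bracket equals $\sum_{k\geq2}[2^{2k-1}-4k(k-1)]r^{2k}/(2k)!$, which has no negative terms.

Equations (\ref{tan}) and (\ref{down0}) give
\begin{equation}
H(y+u,y)\geq-c(u)h(u)\,, \label{down}
\end{equation}
where now
\[
h(u)=u^2(u^2+yu-w^2)\,,\qquad c(u)=\frac{KD(y+u,y)}{u^2}=K\int_0^1ds\,s\,g(y+su)\,.
\]
Again $c$ is positive and decreasing, while $h$ first decreases and then increases.

A pair of opposite transitions obeys a better estimate. With $d=f(y)-f(y+u)$ we have $D(y,y+u)+D(y+u,y)=ud$ and $g(y)+g(y+u)\geq2\sqrt{g(y)g(y+u)}=d/\sinh(u/2)$. Hence
\begin{equation}
H(y,y+u)+H(y+u,y)\geq ud\,[\kappa(u/2)-\kappa(w)]\geq Kud\,(w^2-u^2/4)\,. \label{pair}
\end{equation}
For $u=v$ the right-hand side is at least $c(v)v^2(w^2-v^2)=c(v)[yv^3-h(v)]$. We also have
\[
\partial_uH(y,y+u)=2ug(y)-\kappa(w)\int_y^{y+u}g(t)\,dt\geq0\,,
\]
so every upward transition satisfies $H(y,y+u)\geq H(y,y+v)\geq0$.

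Let $Z_\downarrow=\sum_{m>l}P_{lm}$ and $Z_\uparrow=\sum_{m>l}P_{ml}$ be the total weights in the group. By unitarity, the total weight of all transitions passing between nodes $l$ and $l+1$ is the same in both directions. Call it $\Phi_l$. Then $Z_\downarrow\leq\Phi_l$, while the mirror image of the second of Eqs.~(\ref{att}) gives $Z_\uparrow\geq(1-A_l)\Phi_l$. Thus
\[
Z_\uparrow\geq(1-A_l)Z_\downarrow\,.
\]
If $Z_\downarrow=0$ there is nothing to prove. Otherwise, average over the lengths $u=v,2v,\dots$ of the downward transitions. They satisfy the conditions for Eq.~(\ref{comp}) with all $\alpha_j$ equal to $B\equiv A(y+v)\leq A_l$. In particular, $u=v$ has probability at least $1-A_l$.

We pair this much of the $u=v$ term with upward transitions using Eq.~(\ref{pair}), and apply Eq.~(\ref{down}) to the rest. The contribution of the group, divided by $Z_\downarrow$, is then at least
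\begin{equation}
(1-A_l)c(v)yv^3-\langle ch\rangle\geq c(u_*)\left[(1-A_l)yv^3-\langle h\rangle\right], \label{group}
\end{equation}
where $u_*$ is the larger of $v$ and the positive zero of $h$.

By Eq.~(\ref{comp}), the sign of the last bracket has to be checked in only two cases. The first is $u=v$ with certainty. The bracket then equals $v^2(w^2-v^2-A_lyv)$, which is nonnegative because $yA(y)\leq\Delta$ and $w\geq\Delta+v$.

The second is the geometric distribution $(1-B)B^{k-1}$ of $k=u/v$. With $\beta=B/(1-B)^2$, its moments obey
\[
\langle k^2\rangle=\frac{1+B}{(1-B)^2}\,,\quad
\langle k^4\rangle=(1+12\beta)\langle k^2\rangle\,,\quad
\langle k^3\rangle-1=\frac{7B-2B^2+B^3}{(1-B)^3}\leq7\beta\langle k^2\rangle\,.
\]
The bracket is therefore at least
\[
v^2\langle k^2\rangle\left[w^2-v^2-\Delta v-\beta v(12v+7y)\right].
\]
For the BCS form of $A$ we have $4\beta=\Delta^2/[(y+v)^2-\Delta^2]\leq\Delta^2/[v(2y+v)]$, so that
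\[
\beta v(12v+7y)\leq\frac{\Delta^2(12v+7y)}{4(2y+v)}\leq\frac{\Delta^2(12v+7\Delta)}{4(2\Delta+v)}\leq\Delta^2+\Delta v\,.
\]
Since $w\geq\Delta+v$, the bracket is again nonnegative. This completes the proof of Eq.~(\ref{goal}).

Inequality (\ref{main}) with the charge (\ref{q}) is our central result. It holds at all voltages and temperatures and for every scattering matrix of the normal region. Being linear in $S$ and $I$, it also holds after averaging over disorder.

At $T=0$ the right-hand side of Eq.~(\ref{main}) vanishes, but the same charge then limits the noise from above. Only the crossing transitions contribute. For them $\sigma=\sum P_{mn}|\epsilon_m|$ and
\[
\nu=\tfrac12\|[E,\rho-f]\|^2\leq2\|E(Uf-fU)\|^2=2\sum P_{mn}\epsilon_m^2\,.
\]
Fix the initial node and apply Eq.~(\ref{comp}) to $h=x(x-w)$, $x=|\epsilon_m|$. H\"older's inequality $\langle x^2\rangle_\alpha^3\leq\langle x\rangle_\alpha^2\langle x^4\rangle_\alpha$ and Eq.~(\ref{q}) give $\langle h\rangle_\alpha\leq0$, and also $h_0\leq0$. Hence $\nu\leq2w\sigma$, that is,
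\begin{equation}
S\leq qI\qquad(T=0)\,, \label{zero}
\end{equation}
again for every junction and voltage.

The limits of $q$ follow from Eq.~(\ref{q}). For $v\gg\Delta$, the estimate $A(x)\leq\Delta^2/x^2$ shows that the terms with $j\geq2$ are negligible compared with $j=1$. If $x_0\leq(\Delta v^2)^{1/3}$, the ratio in Eq.~(\ref{q}) is at most $x_1^2[1+o(1)]$. Otherwise it exceeds $x_0^2$ by $O(v^4\Delta^2/x_0^4)=o(v^2)$. Thus $w/v\to1$ and $q\to2e$, which is the value for a single superconducting electrode \cite{Mayo,Vidal}.

For $v\ll\Delta$ we compare the sum of $\ln A(x_l)$ with an integral. Since $A$ is monotonic, the probability that $x>z$ in the distribution (\ref{p}) lies between $R(z+v)$ and $R(z-v)$, where $\ln R(z)=v^{-1}\int_\Delta^z\ln A(t)\,dt$. Just above the gap edge,
\[
\ln R(\Delta+Y)=-(Y/\delta)^{3/2}[1+O(Y/\Delta)]\,,\qquad\delta=(9\Delta v^2/32)^{1/3}.
\]
For every $x_0$, the $k$th moment of $x-\Delta$ is therefore of order $\delta^k$, and its mean is $\Gamma(5/3)\delta+O(v)$. Since $\delta^2/\Delta\ll v$, we obtain
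\begin{equation}
qV=2\Delta+2\Gamma(5/3)\left(\frac{9\Delta e^2V^2}{32}\right)^{1/3}+O(eV)\,. \label{qsmall}
\end{equation}

To see how closely the bound can be approached, we now evaluate the noise of an arbitrary junction at small voltages. We again set $T=1$ and keep $\Delta$ fixed. The constants in the error terms up to Eq.~(\ref{range}) depend on $\Delta/T$ only. Let $Y_n=\epsilon_n-\Delta\,{\rm sgn}\,\epsilon_n$, and let $\Pi_\pm$ project on the nodes above and below the gap. The squared singular values $t_k$ of $\Pi_+U\Pi_-$ are the transmission eigenvalues of the gap. Their sum $\Phi$ is the total weight of the crossing transitions in either direction. We write $\sigma=\sigma_c+\sigma_s$ for the parts of Eq.~(\ref{D}) due to crossing and same-side transitions.

By Eqs.~(\ref{att}) and (\ref{comp}), the $k$th moment of $|Y|$ at either end of the crossing transitions is $O(\delta^k)$. Expansion about the gap edges gives
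\[
\sigma_c=2\Phi[\Delta\tau+O(\delta)]\,,\qquad\tau=\tanh(\Delta/2)\,,
\]
and a contribution $[\kappa(\Delta)+O(\delta)]\sigma_c$ to $\nu_{\rm th}$.

In each group of same-side transitions, and for either direction, Eq.~(\ref{comp}) applies to the length $u$ with $\alpha_j=A(\Delta+v+jv)$. Take $h=u^2(u^2-\eta^2)$ with $\eta^2=\langle u^4\rangle_\alpha/\langle u^2\rangle_\alpha=O(\delta^2)$, so that $\langle h\rangle\leq0$. Since $D/u^2$ decreases with $u$ for both directions, we get
\begin{equation}
\sum_{\rm same\ side}P_{mn}D(\epsilon_n,\epsilon_m)\,u^2\leq\eta^2\sigma_s\,. \label{short}
\end{equation}
Integration by parts in Eq.~(\ref{D}), with $|g'|\leq g$, gives $|g(\epsilon_n)u^2-2D|\leq uD$. These transitions therefore contribute $[2+O(\delta)]\sigma_s$ to $\nu_{\rm th}$.

In the shot noise we write $E=\Delta(\Pi_+-\Pi_-)+Y$ and first estimate the commutator with $Y$. If $\Pi_{<a}$ and $\Pi_{>b}$ are spectral projectors of $Y$, then
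\[
\tfrac12\|[Y,\rho]\|^2=2\iint_{a<b}da\,db\,\|\Pi_{<a}U(f-f_*)U^\dagger\Pi_{>b}\|^2
\]
for any number $f_*$, which may depend on $a$ and $b$. We choose the Fermi occupation at $Y=t\equiv(a+b)/2$ and insert $\Pi_{<t}+\Pi_{>t}$ next to $f-f_*$. The squared norm is then at most $2\sum P_{mn}(f_n-f_*)^2$, summed over transitions with $Y_n<t<b<Y_m$ or $Y_m<a<t<Y_n$. In both cases $|f_n-f_*|\leq|f_n-f_m|$. A given transition contributes over an area $(Y_m-Y_n)^2$ of the $(a,b)$ plane. Hence
\begin{equation}
\tfrac12\|[Y,\rho]\|^2\leq4\sum_{m,n}P_{mn}(Y_m-Y_n)^2(f_n-f_m)^2=O(\delta^2)\sigma\,. \label{Ycomm}
\end{equation}
In the last step we used the moments of $Y$ for the crossing transitions. For the others we used Eq.~(\ref{short}) and Pinsker's inequality $2(f_n-f_m)^2\leq D$.

By the triangle inequality, $\nu_{\rm sh}^{1/2}=2\Delta\|\Pi_-\rho\Pi_+\|+O(\delta)\sigma^{1/2}$. Now write $f=f(\Delta)+\tau\Pi_-+\tilde f$, where $|\tilde f|\leq|Y|/4$. The constant drops out of $\Pi_-\rho\Pi_+$. The second term gives a matrix with squared norm $\tau^2\sum_kt_k(1-t_k)$. The third gives one with norm at most
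\[
\|\tilde f\,\Pi_-U^\dagger\Pi_+\|+\|\Pi_-U\Pi_+\tilde f\|=O(\delta)\Phi^{1/2}.
\]
Since $\Phi=O(\sigma)$, we find
\begin{equation}
\nu_{\rm sh}^{1/2}=2\Delta\tau\Big[\sum_kt_k(1-t_k)\Big]^{1/2}+O(\delta)\sigma^{1/2}. \label{shot}
\end{equation}

Collecting the terms and restoring the temperature, we arrive at
\begin{equation}
\frac{SV}{I}=2T(1-\xi)+2\Delta\xi\left[\frac1{\sinh(\Delta/T)}+F\tanh\frac{\Delta}{2T}\right]+O(\delta)\,. \label{law}
\end{equation}
Here $\xi=\int d\epsilon\,\sigma_c/\int d\epsilon\,\sigma$ is the share of the current due to crossing transitions, and $F=\int d\epsilon\sum_kt_k(1-t_k)/\int d\epsilon\sum_kt_k$. The bracket has the usual two-terminal form with charge $2\Delta/V$, as expected from the results for particular junctions \cite{AI,Naveh,Bez,Pilgram}. What the derivation adds is that the error is uniform over all junctions, however small their current. Since $\xi$ and $F$ lie in $[0,1]$,
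\begin{equation}
\frac{2\Delta}{\sinh(\Delta/T)}-O(\delta)\leq\frac{SV}{I}\leq2\Delta\coth\frac{\Delta}{T}+O(\delta)\,. \label{range}
\end{equation}

Every value in this interval occurs as $V\to0$. Take one mode with transparency $p$ at energies between the two chemical potentials and unit transparency elsewhere. Each ladder then has a single imperfect link, which lies inside the gap, so $F=1-p$. Each same-side group has bounded weight and mean square length $O(\delta^2)$, and the sum of $g$ over the nodes is $O(1/v)$. Thus $\sigma_s=O(\delta^2/v)\to0$ and $\xi\to1$. Varying $p$ covers the interval, and the upper end is reached by letting $p\to0$ slowly.

The ballistic contact, $p=1$, can be treated more accurately. Both ends of a crossing transition have distributions of the form (\ref{p}), with mean $w+O(v)$ and variance $O(\delta^2)$. In units of $T$, these transitions contribute $2\Phi[w\tanh(w/2)+O(v)]$ to $\sigma$ and $2\Phi[4w^2g(w)+O(v)]$ to $\nu_{\rm th}$. All $t_k$ are 0 or 1, so Eq.~(\ref{shot}) gives $\nu_{\rm sh}=O(v^{4/3})\sigma$.

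Each same-side group of this contact has weight $[1-A(y)]\Phi$ in each direction, and $\langle u^2\rangle\leq2v^2/[1-A(y+v)]^2$. The total contribution of these groups to $\sigma$ or $\nu_{\rm th}$ is therefore at most of order
\[
\Phi v^2\sum_y\frac{g(y)}{1-A(y+v)}=O(v)\Phi\,,
\]
because the singularity of $1/(1-A)$ at the gap edge is integrable. Altogether, the ballistic contact has
\begin{equation}
S=\frac{qI}{\sinh(qV/2T)}\,[1+O(eV/\Delta)] \label{sat}
\end{equation}
at any fixed $T>0$.

The right-hand side of Eq.~(\ref{main}) decreases with $q$. Equation (\ref{sat}) therefore shows that at small voltages $q$ cannot be lowered by more than a bounded number of electron charges. Both terms in Eq.~(\ref{qsmall}) are optimal. In particular, the natural guess $q=2\Delta/V+ne$ fails for every fixed $n$. We do not claim that Eq.~(\ref{q}) is optimal for $eV\sim\Delta$.

These results have a simple interpretation. A junction is quiet when it takes quasiparticles from states that are almost certainly full and delivers them to states that are almost certainly empty. To do better than the ballistic contact, it would have to draw them from deeper in the continuum. But Eqs.~(\ref{att}) show that any path to a deep state also couples to the states nearer the gap edge, at least as strongly as in the ballistic case. The mean accessible depth is thus limited to about $\Gamma(5/3)\delta$, which is the origin of the second term in Eq.~(\ref{qsmall}).

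The lower bound extends to other electrodes if $P_{mn}=P_{nm}$, as in the presence of time-reversal symmetry. Suppose only that the Andreev reflection probabilities of both electrodes are bounded by a nonincreasing function of $|\epsilon|$ that vanishes at infinity. This covers unequal and broadened gaps. Use this function as $A$ in Eqs.~(\ref{p}) and (\ref{q}). The argument for the crossing transitions is unchanged. All other transitions now come in pairs, and by Eq.~(\ref{pair}) each pair contributes at least $-K(d/u)h(u)$, with $h=u^2(u^2-w^2)$. The factor $d/u$ decreases with $u$, and Eq.~(\ref{comp}) with $\alpha_j=A(v+jv)$ gives $\langle h\rangle\leq0$. Equation (\ref{main}) follows as before.

To summarize, coherent MAR transport obeys a thermodynamic uncertainty relation at all voltages and temperatures, although the transferred charges are unbounded. The charge that enters this relation is fixed by the electrodes and the voltage, and it also limits the zero-temperature Fano factor. The giant noise of the ballistic point contact is the low-voltage minimum for a given current, and no design of the normal region can reduce it.

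\end{document}
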